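# Quasi-stationary distribution for the Langevin process: decorrelation time and spectral gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate the time that the Langevin process, conditioned to keep its position in a bounded domain $\mathcal O$, needs to reach its quasi-stationary distribution. The estimates hold in relative error and uniformly in the initial law. For a potential with one well in $\mathcal O$, saddle points being allowed, the spectral gap of the absorbed process is at least $c/\gamma$, uniformly in the friction $\gamma\geq\gamma_0$ and in the inverse temperature $\beta\geq\beta_0$. In the absence of saddle points, the decorrelation time is $O(\gamma\log\beta)$. In convex domains we obtain bounds that do not depend on the dimension. In particular, we prove a kinetic fundamental gap inequality: the free Langevin process in a convex domain of diameter $\delta$ decorrelates within time $C\big((\beta\delta^2/\gamma)^{1/3}+\beta\gamma\delta^2\big)$, with $C$ universal. This order is optimal for every friction.

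## 1. Introduction

The standard model for a molecular system in contact with a heat bath is the Langevin process $X_t=(q_t,p_t)\in\mathbb R^d\times\mathbb R^d$, which solves
$$
\mathrm dq_t=p_t\,\mathrm dt,\qquad \mathrm dp_t=F(q_t)\,\mathrm dt-\gamma p_t\,\mathrm dt+\sigma\,\mathrm dB_t,\qquad \sigma^2=2\gamma\beta^{-1}.\tag{1.1}
$$
Here $F$ is the force, $\gamma>0$ the friction and $\beta>0$ the inverse temperature. A metastable state is a cylinder $D=\mathcal O\times\mathbb R^d$ in which the process forgets its initial condition long before it leaves. The local equilibrium that it reaches is the quasi-stationary distribution (QSD). Kinetic Monte Carlo models rest on this separation of time scales, and the parallel replica algorithm needs the shorter scale, the *decorrelation time*, as an input [14].

Existence and uniqueness of the QSD on $D$, and exponential convergence towards it, were proved by Lelièvre, Ramil and Reygner [18]; see also [2, 11]. Tough [21] obtained convergence in relative error for $d=1$. Ramil [19] identified the limit of the QSD as $\gamma\to\infty$ and showed that the mean exit time is then of order $\gamma$. These results do not say how the speed of convergence to the QSD depends on $\beta$, $\gamma$ or $d$, so they do not show that the two time scales separate. Moreover, the prefactor in [18] blows up for initial conditions close to the grazing or outgoing part of $\partial D$.

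For the overdamped process, self-adjointness gives much more. The low temperature spectrum is described in [12], and in convex domains the fundamental gap theorem [1, 20] gives a rate that does not depend on the dimension. For (1.1) without absorption, quantitative results are known in the whole space [5, 13] and with specular reflection [9], and the long time scale is given by the Eyring–Kramers law [15]. These works rely on an explicit invariant measure, which the conditioned process does not have.

This article gives quantitative bounds for the absorbed Langevin process in two settings.

- At low temperature, for a single well in an arbitrary smooth domain, we prove the separation of time scales uniformly in $\gamma\geq\gamma_0$ and in the initial law (Theorem 2.5).
- In convex domains, we prove bounds independent of the dimension. They hold for affine forces without any metastability assumption (Theorem 2.6), and for strongly convex potentials when the state is metastable (Theorem 2.7).

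To our knowledge, no estimate of either kind was available.

The proofs bound the diameter of the absorbed semigroup in Hilbert's projective metric. We realise two conditioned trajectories as optimally controlled processes driven by the same Brownian motion, and we estimate the cost of exchanging their futures. Interpolating between controlled diffusions is Borell's method for the Prékopa–Leindler inequality [4]; see also [7, 16]. For nonlinear forces we combine it with the hole-filling technique of the calculus of variations [10]. The resulting decay is a turnpike property, of a kind studied without boundary in [6].

The results are stated in Section 2 and proved in Section 3.

## 2. Main results

### 2.1. Quasi-stationary distribution for the Langevin process

The following hypothesis is in force throughout.

**Hypothesis 2.1.** $F\in\mathcal C^\infty(\mathbb R^d,\mathbb R^d)$, and $\mathcal O$ is a bounded connected open set of class $\mathcal C^2$.

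Let $\delta$ be the diameter of $\mathcal O$, let $\tau$ be the exit time from $D$, and set $P_tg(x)=\mathbb E_x[g(X_t)\mathbf 1_{\tau>t}]$. We use the following known facts.

**Theorem 2.2** ([17, 18]).

1. For $t>0$, the kernel $P_t$ has a positive density on $D\times D$. For $g\in\mathcal C^b(\overline D)$, the function $(t,x)\mapsto P_tg(x)$ is smooth on $(0,\infty)\times D$ and solves the backward Kolmogorov equation.
2. There is a unique QSD $\mu$, and $\mu P_t=e^{-\lambda_0t}\mu$ for some $\lambda_0>0$. There is a function $\phi\in\mathcal C^b(\overline D)$, positive on $D$, with $P_t\phi=e^{-\lambda_0t}\phi$ and $\mu(\phi)=1$.

As in [18], the *spectral gap* $\alpha^*$ is defined by requiring that $e^{-\lambda_0-\alpha^*}$ be the supremum of $|z|$ over the spectrum of $P_1$ in $\mathcal C^b(\overline D)$, with $e^{-\lambda_0}$ removed.

### 2.2. Decorrelation time

The *projective diameter* of $P_t$ and the *decorrelation time* are
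$$
\Delta(t)=\sup\log\frac{P_tg(x)\,P_t\tilde g(\tilde x)}{P_t\tilde g(x)\,P_tg(\tilde x)},\qquad t_{\rm dec}=\inf\{t>0:\Delta(t)\leq1\}.
$$
The supremum runs over $x,\tilde x\in D$ and bounded positive Borel functions $g,\tilde g$. By approximation, it is enough to consider $g,\tilde g\in\mathcal C^b(\overline D)$ with positive infimum.

**Proposition 2.3** (Consequences of a bound on $\Delta$).

1. $\Delta(t+s)\leq\tanh(\Delta(s)/4)\,\Delta(t)$. In particular, $\Delta(kt)\leq4^{1-k}$ for $t>t_{\rm dec}$ and integers $k\geq1$.
2. For every probability measure $\theta$ on $D$ and every $x\in D$,
$$
e^{-\Delta(t)}\mu\leq\mathbb P_\theta(X_t\in\cdot\mid\tau>t)\leq e^{\Delta(t)}\mu,\tag{2.1}
$$
$$
e^{-\Delta(t)}\phi(x)\,\mu\leq e^{\lambda_0t}P_t(x,\cdot)\leq e^{\Delta(t)}\phi(x)\,\mu.\tag{2.2}
$$
3. If $\Delta(t)=O(e^{-\alpha t})$ with $\alpha>0$, then $\alpha^*\geq\alpha$. In particular, $\alpha^*\geq1/t_{\rm dec}$.

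*Proof.* Birkhoff's theorem [3] states that a positive linear map whose image has diameter $\Delta$ in Hilbert's projective metric contracts this metric by the factor $\tanh(\Delta/4)$. This gives item 1.

Integrating the definition of $\Delta(t)$ against $\mu(\mathrm d\tilde x)$ gives
$$
P_tg(x)\,\mu(\tilde g)\leq e^{\Delta(t)}P_t\tilde g(x)\,\mu(g).
$$
Item 2 follows by taking one of the two functions equal to $1$ or to $\phi$.

By (2.2), $\|e^{\lambda_0t}P_t-\phi\otimes\mu\|\leq\|\phi\|_\infty(e^{\Delta(t)}-1)$. The spectral radius formula gives item 3. ∎

The bound (2.2) is intrinsic ultracontractivity in the sense of [8]. By (2.1) and the Markov property, conditionally on survival up to time $t$, every event concerning the subsequent exit has the same probability as under $\mu$, up to a factor $e^{\pm\Delta(t)}$. This includes exit channels of exponentially small probability.

### 2.3. Main result: separation of time scales at low temperature

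**Hypothesis 2.4.** $F=-\nabla V$, and the critical points of $V$ in $\overline{\mathcal O}$ are nondegenerate. Exactly one of them is a local minimum, and it lies in $\mathcal O$.

Saddle points are allowed in $\mathcal O$ and on $\partial\mathcal O$. No sign condition is imposed on the normal derivative of $V$.

**Theorem 2.5** (Low temperature). Let $\gamma_0>0$. There exist $c,C,\beta_0>0$, depending only on $\mathcal O$, $F$ and $\gamma_0$, such that the following holds for every $\gamma\geq\gamma_0$.

1. For $\beta\geq1$, one has $\Delta(4\gamma)\leq C\beta$.
2. Under Hypothesis 2.4, for $\beta\geq\beta_0$ and $t\geq C\beta$, one has $\Delta(\gamma t)\leq e^{-ct}$. Moreover,
$$
\alpha^*\geq\frac c\gamma,\qquad t_{\rm dec}\leq C\gamma\beta,\qquad \frac1{\lambda_0}\geq\gamma e^{c\beta}.
$$
3. If in addition the local minimum is the only critical point in $\overline{\mathcal O}$, then for $\beta\geq\beta_0$ and $t\geq4$,
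$$
\Delta(\gamma t)\leq C\beta e^{-ct}.
$$
In particular, $t_{\rm dec}\leq C\gamma\log\beta$.

Item 1 allows any force. With Proposition 2.3, it shows that at fixed $\beta$ the convergence to the QSD is uniform along the overdamped limit of [19], on the time scale $\gamma$.

### 2.4. Main result: dimension-free bounds in convex domains

**Theorem 2.6** (Kinetic fundamental gap). Let $\mathcal O$ be convex and let $F(q)=f-Kq$, with $f\in\mathbb R^d$ and $K\in\mathbb R^{d\times d}$. Let $\Lambda\geq0$ satisfy $y\cdot Ky\leq\Lambda|y|^2$ for all $y$. The following holds with universal constants $c,C>0$.

1. For all $t>0$,
$$
\Delta(t)\leq C\,\frac{\beta\delta^2}{\gamma}\Big(\frac1{t^3}+\frac{\gamma^2+\Lambda}{t}\Big).
$$
Consequently,
$$
\frac1{\alpha^*}\leq t_{\rm dec}\leq C\Big[\Big(\frac{\beta\delta^2}\gamma\Big)^{1/3}+\beta\delta^2\Big(\gamma+\frac\Lambda\gamma\Big)\Big].\tag{2.3}
$$
2. Suppose that $K$ is symmetric with $K\geq\kappa>0$, and let $\alpha=\min(\gamma,\kappa/\gamma)$. Then
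$$
\Delta(t)\leq C\beta\Lambda\delta^2e^{-c\alpha t}\qquad\text{for }t\geq C/\alpha.
$$
In particular, $\alpha^*\geq c\alpha$, whatever the convex domain and the temperature.

For $F=0$, the friction $\gamma=(\delta\sqrt\beta)^{-1}$ gives $t_{\rm dec}\leq C\delta\sqrt\beta$, which is the time needed to cross the domain at speed $\beta^{-1/2}$. Item 2 says that conditioning a harmonic system to stay in a convex set reduces its relaxation rate by at most a universal factor.

**Theorem 2.7** (Strongly convex potentials). Let $\mathcal O$ be convex, let $F=-\nabla V$ with $0<\kappa\leq\nabla^2V\leq L$ on $\mathcal O$, and let $\gamma^2\geq2L$. There exist $c,C>0$, depending only on $L/\kappa$, such that
$$
\Delta(t)\leq C\big(\beta L\delta^2e^{-cLt/\gamma}+\lambda_0t\big)\qquad\text{for }t\geq4\gamma/L.
$$

Thus, in any dimension, $t_{\rm dec}$ is at most of order $(\gamma/L)\log(2+\beta L\delta^2)$ as soon as the mean exit time $1/\lambda_0$ exceeds a large multiple of this quantity.

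**Remark 2.8** (Optimality). Take $F=0$ and $\mathcal O=(0,\delta)$. If $p_0=0$, then $q_t-q_0=\sigma\int_0^te^{-\gamma(t-s)}B_s\,\mathrm ds$, so that
$$
\sup_{s\leq t}|q_s-q_0|\leq\sigma\min(t,1/\gamma)\sup_{s\leq t}|B_s|.
$$
Let $t$ be a small universal multiple of the bracket in (2.3), with $\Lambda=0$. The processes started from $(\delta/4,0)$ and $(3\delta/4,0)$ then stay in their respective halves of $\mathcal O$ with probability at least $9/10$, and $\Delta(t)\geq\log81$. Hence the bound on $t_{\rm dec}$ is sharp up to a universal factor, for all $\beta$, $\gamma$ and $\delta$.

The order $\log\beta$ in Theorem 2.5(3) is also sharp for fixed $\gamma$. By Gronwall's lemma, two noiseless trajectories started at distinct points near the equilibrium stay at distance at least $ce^{-Ct}$. With high probability, the noise moves them by $O(\beta^{-1/2}e^{Ct})$.

We do not obtain sharp constants as in [1]. Theorem 2.5 covers neither the limit $\gamma\to0$ nor states with several wells.

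## 3. Proofs

The letters $c$ and $C$ denote positive constants that may change from line to line. They depend only on the quantities allowed in the statement being proved.

### 3.1. A control representation

Fix $T>0$ and a Brownian motion $B$ with its completed filtration. An adapted process $q$ on $[0,T]$, with velocity $p=q'$, is *admissible* if $X_0=(q_0,p_0)$ is deterministic, if almost surely $q_t\in\mathcal O$ for all $t\in[0,T]$, and if
$$
\mathrm dp_t=(F(q_t)-\gamma p_t)\,\mathrm dt+\sigma(\mathrm dB_t+b_t\,\mathrm dt)
$$
for a progressively measurable *control* $b$ with $\mathbb E\int_0^T|b|^2<\infty$. The next lemma is a version of a classical formula.

**Lemma 3.1** (Control representation). For $x\in D$ and $g\in\mathcal C^b(\overline D)$ with $\inf g>0$,
$$
-\log P_Tg(x)=\min\ \mathbb E\Big[\frac12\int_0^T|b_t|^2\,\mathrm dt-\log g(X_T)\Big],
$$
where the minimum is taken over admissible processes started from $x$.

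*Proof.* The relative entropy of the law of an admissible process with respect to $\mathbb P_x$ is at most $\frac12\mathbb E\int|b|^2$; see [16]. This law is carried by $\{\tau>T\}$, so the Gibbs variational principle gives the inequality $\leq$.

Conversely, let $\mathbb Q$ have density $g(X_T)\mathbf 1_{\tau>T}/P_Tg(x)$ with respect to $\mathbb P_x$. By Girsanov's theorem, under $\mathbb Q$ the process is a weak solution of the controlled equation with
$$
b_t=\sigma\nabla_p\log P_{T-t}g(X_t).
$$
Föllmer's formula (see [16]) states that $\frac12\mathbb E_{\mathbb Q}\int|b|^2$ equals the relative entropy of $\mathbb Q$, which is $\mathbb E_{\mathbb Q}\log g(X_T)-\log P_Tg(x)$.

By Theorem 2.2, the coefficients are locally Lipschitz on $[0,T)\times D$, and the solution does not leave $D$. Pathwise uniqueness therefore holds. By the Yamada–Watanabe theorem, the solution can be constructed from the given Brownian motion $B$. ∎

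A minimiser is called *optimal for $(x,g)$*. All the processes below are driven by the same $B$. The noise cancels in the difference of two admissible processes, so this difference has paths in the Sobolev space $H^2(0,T)$.

### 3.2. Proof of Theorem 2.6

**Step 1: exchanging two futures.** Let $q$ and $\tilde q$ be optimal for $(x,g)$ and $(\tilde x,\tilde g)$, with controls $b$ and $\tilde b$. Set $u=\tilde q-q$ and $\mathcal Q=\partial_t^2+\gamma\partial_t+K$. Then
$$
|u|\leq\delta,\qquad \mathcal Qu=\sigma(\tilde b-b).
$$
Let $\chi:[0,T]\to[0,1]$ be smooth, with $\chi(0)=0$, $\chi(T)=1$ and $\chi'(0)=\chi'(T)=0$. Since $\mathcal O$ is convex and $F$ is affine, the processes $q+\chi u$ and $\tilde q-\chi u$ are admissible. Their controls are $b+\sigma^{-1}\mathcal Q(\chi u)$ and $\tilde b-\sigma^{-1}\mathcal Q(\chi u)$.

The first process goes from $x$ to $\tilde X_T$, and the second from $\tilde x$ to $X_T$. We use them in Lemma 3.1 for $(x,\tilde g)$ and $(\tilde x,g)$ respectively. Expanding the squares gives
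$$
\log\frac{P_Tg(x)\,P_T\tilde g(\tilde x)}{P_T\tilde g(x)\,P_Tg(\tilde x)}\leq\frac{\mathbb E S}{\sigma^2},\qquad S=\int_0^T\mathcal Q(\chi u)\cdot\big(\mathcal Q(\chi u)-\mathcal Qu\big).\tag{3.1}
$$
We now bound $S$ path by path, using only $|u|\leq\delta$. With $w=\chi(1-\chi)$ and $R=2\chi'u'+(\chi''+\gamma\chi')u$,
$$
S=\int_0^T\Big(-w|\mathcal Qu|^2+(2\chi-1)R\cdot\mathcal Qu+|R|^2\Big).\tag{3.2}
$$

**Step 2: choice of $\chi$.** Let $a>0$ satisfy either $aT=1$ or $aT\geq4$. Set
$$
\chi(t)=\frac{\sinh^4(at)}{\sinh^4(at)+\sinh^4(a(T-t))},\qquad r(t)=a+\frac1t+\frac1{T-t}.
$$
The function $\ell=\log\frac\chi{1-\chi}$ satisfies $|\ell'|\leq Cr$, $|\ell''|\leq Cr^2$ and $\chi'=w\ell'$. Hence, with $\omega=\sqrt w$,
$$
|\chi^{(k)}|\leq Cr^kw,\qquad|\omega^{(k)}|\leq Cr^k\omega,\qquad k=1,2.
$$
The function $\omega$ is smooth and vanishes to second order at $0$ and $T$, so $v=\omega u$ belongs to $H^2_0(0,T)$. Put $G=r|v'|+(r^2+\gamma r)|v|$. The bounds above give $|R|\leq C\omega G$ and $|\omega\mathcal Qu-\mathcal Qv|\leq CG$. By (3.2) and Young's inequality,
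$$
S\leq-\frac12\int_0^T|\mathcal Qv|^2+C\int_0^TG^2.\tag{3.3}
$$

Let $\mathcal N=\{t\in[0,T]:\min(t,T-t)\leq2/a\}$. Choose a smooth $\zeta:[0,T]\to[0,1]$ that is supported in $\mathcal N$, equals $1$ where $\min(t,T-t)\leq1/a$, and satisfies $|\zeta^{(k)}|\leq Ca^k$ for $k=1,2$. With $\varrho=\zeta r^2$, integration by parts gives
$$
\int\varrho|v'|^2=\int\Big(-\varrho\,v\cdot\mathcal Qv+\varrho\,v\cdot Kv+\tfrac12(\varrho''-\gamma\varrho')|v|^2\Big).
$$
There is no boundary term, because $v=O(t^2)$ and $v'=O(t)$ near $0$, and likewise near $T$.

We have $|\varrho^{(k)}|\leq Cr^{2+k}\mathbf 1_{\mathcal N}$, and $r\leq3a$ on $\{\zeta<1\}$. Inserting the last identity in (3.3) and using Young's inequality, we obtain
$$
S\leq-\frac14\int|\mathcal Qv|^2+C\int_{\{\zeta<1\}}\big(a^2|v'|^2+(a^4+\gamma^2a^2)|v|^2\big)+C\int_{\mathcal N}\big(r^4+(\gamma^2+\Lambda)r^2\big)|v|^2.\tag{3.4}
$$
On $\mathcal N$, with $s=\min(t,T-t)$, we have $r\leq C/s$ and $|v|^2\leq\delta^2w\leq C\delta^2(as)^4e^{-4aT}$. The last term of (3.4) is therefore at most
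$$
C\delta^2\big(a^3+(\gamma^2+\Lambda)a\big)e^{-4aT}.\tag{3.5}
$$

**Step 3: conclusion.** For item 1, take $a=1/T$. Then $\{\zeta<1\}$ is empty, and the bound on $\Delta(T)$ follows from (3.1), (3.4), (3.5) and $\sigma^2=2\gamma/\beta$. Proposition 2.3 gives (2.3).

For item 2, note that $\kappa\geq\gamma\alpha$ and $\kappa\geq\alpha^2$. For every eigenvalue $k$ of $K$ and every $\xi\in\mathbb R$, distinguishing whether $\xi^2\leq k/2$ or not gives
$$
(k-\xi^2)^2+\gamma^2\xi^2\geq\min(k^2/4,\gamma^2k/2)\geq\gamma^2\alpha^2/4.
$$
Extending $v$ by zero and applying Plancherel's theorem, we get
$$
\int|\mathcal Qv|^2\geq\gamma^2\int|v'|^2,\qquad\int|\mathcal Qv|^2\geq\frac{\gamma^2\alpha^2}4\int|v|^2.
$$
Take $a=c_0\alpha$, with $c_0$ a small universal constant, and let $T\geq4/a$. Since $\alpha\leq\gamma$, the first term of (3.4) absorbs the second. Finally, $a^3+(\gamma^2+\Lambda)a\leq3\gamma\Lambda$. Therefore $\Delta(T)\leq C\beta\Lambda\delta^2e^{-4aT}$. ∎

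### 3.3. A criterion for nonlinear forces, and proof of Theorem 2.7

From now on, time is measured in units of $\gamma/L$, where we take $L=1$ for Theorem 2.5. We write $F$ and $V$ for $F/L$ and $V/L$. The symbols $P_t$, $\Delta(t)$, $\tau$ and $\lambda_0$ refer to the new time. The controlled equation becomes
$$
m\,\mathrm dq'+q'\,\mathrm dt=F(q)\,\mathrm dt+\varepsilon(\mathrm dB+b\,\mathrm dt),\qquad m=\frac L{\gamma^2}\leq m_0,\qquad\varepsilon^2=\frac2{\beta L},
$$
where $m_0=\gamma_0^{-2}$ for Theorem 2.5 and $m_0=1/2$ for Theorem 2.7. Lemma 3.1 is unchanged.

Fix $T\geq4$ and an admissible *reference process* $q^*$ with control $b^*$. For any admissible $q$, the difference $u=q-q^*$ solves
$$
mu''+u'=F(q^*+u)-F(q^*)+\varepsilon(b-b^*).\tag{3.6}
$$
Set $e(u)=m^2|u''|^2+|u'|^2+|u|^2$. By (3.6), $\mathbb E\int_0^Te(u)<\infty$.

Conversely, let $u$ be adapted with $H^2$ paths and deterministic initial data. If $q^*+u\in\mathcal O$ and $\mathbb E\int_0^Te(u)<\infty$, then $q^*+u$ is admissible. Its control is defined by (3.6) and satisfies
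$$
\varepsilon^2|b|^2\leq2\varepsilon^2|b^*|^2+Ce(u).\tag{3.7}
$$

For an interval $I$ of length $h\leq1$, write $\|u\|_I^2=\int_I(e(u)+h^{-4}|u|^2)$. We consider two properties, each required for every admissible $q$.

**(S)** *Splicing.* For each $I=[s,s+h]\subset[0,T]$ with $h\leq1$, there are adapted processes $u^\downarrow,u^\uparrow$ on $I$ with $H^2$ paths such that:

- $q^*+u^\downarrow$ and $q^*+u^\uparrow$ stay in $\mathcal O$;
- $u^\downarrow$ agrees to first order with $u$ at time $s$ and with $0$ at time $s+h$;
- $u^\uparrow$ agrees to first order with $0$ at time $s$ and with $u$ at time $s+h$;
- $\int_I\big(e(u^\downarrow)+e(u^\uparrow)\big)\leq C_1\|u\|_I^2$.

**(D)** *Dissipation.* With $y=|u|^2+|u'|^2$, for all $0\leq s<t\leq T$,
$$
\int_s^ty\leq C_2\Big(y(s)+y(t)+\varepsilon^2\int_s^t|b-b^*|^2\Big).
$$

**Proposition 3.2** (Criterion). Under (S),
$$
\Delta(T)\leq C\Big(\frac{\delta^2}{\varepsilon^2}\,T+\mathbb E\int_0^T|b^*|^2\Big).
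$$
Under (S) and (D),
$$
\Delta(T)\leq C\Big(\frac{\delta^2}{\varepsilon^2}\,e^{-cT}+\mathbb E\int_0^T|b^*|^2\Big).
$$
The constants depend only on $m_0$, $C_1$, the Lipschitz constant of $F$ on $\mathcal O$ and, in the second bound, $C_2$.

*Proof.* Let $q$ be optimal for $(x,g)$. For $J\subset[0,T]$, set
$$
\mathcal E(J)=\mathbb E\int_Je(u),\qquad\mathcal C(J)=\varepsilon^2\,\mathbb E\int_J|b|^2,\qquad\mathcal C^*=\varepsilon^2\,\mathbb E\int_0^T|b^*|^2.
$$
If $J$ is an interval, $J^h$ denotes its closed $h$-neighbourhood. We always have $h\leq1$ and $J^h\subset[0,T]$.

**Step 1: optimality.** Replace $u$ by $u^\downarrow$ on the left component of $J^h\setminus J$, by $0$ on $J$, and by $u^\uparrow$ on the right component. The new process is admissible. It has the same initial and terminal states as $q$, and the same control outside $J^h$. By optimality, (3.7) and (S),
$$
\mathcal C(J^h)\leq C\Big(\mathcal C^*+\mathcal E(J^h\setminus J)+h^{-4}\,\mathbb E\int_{J^h\setminus J}|u|^2\Big).\tag{3.8}
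$$

**Step 2: a bound independent of $x$ and $g$.** Let $\zeta$ be a cutoff with values in $[0,1]$, equal to $1$ on $J$, supported in $J^h$, and with $|\zeta^{(k)}|\leq Ch^{-k}$. Then
$$
\int\zeta^4\big(m^2|u''|^2+|u'|^2\big)=\int\zeta^4|mu''+u'|^2+m\int(\zeta^4)'|u'|^2.
$$
The last term is at most
$$
\frac{Cm}h\int\zeta^2|u'|^2=\frac{Cm}h\int\Big(-\zeta^2u\cdot u''+\tfrac12(\zeta^2)''|u|^2\Big)\leq\frac12\int\zeta^4m^2|u''|^2+\frac C{h^3}\int_{J^h}|u|^2.
$$
Together with (3.6), (3.8) and $|u|\leq\delta$, this gives
$$
\mathcal E(J)\leq C\,\mathcal E(J^h\setminus J)+C(\mathcal C^*+h^{-4}\delta^2T).
$$
Adding $C\mathcal E(J)$ to both sides, we find a constant $\vartheta<1$ such that
$$
\mathcal E(J)\leq\vartheta\,\mathcal E(J^h)+\mathcal C^*+h^{-4}\delta^2T.
$$
Choose $r<1$ with $r^4>\vartheta$. Iterate from $J=[1,T-1]$ with the steps $h_k=(1-r)r^k$, whose sum is $1$. Since $\mathcal E([0,T])<\infty$, we obtain
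$$
\mathcal E([1,T-1])\leq C(\mathcal C^*+\delta^2T).\tag{3.9}
$$

**Step 3: decay towards the middle.** Assume (D), and average it over $s$ and $t$ in the two components of $J^1\setminus J$. By (3.6), $e(u)\leq C(y+\varepsilon^2|b-b^*|^2)$. Using (3.8) with $h=1$, we deduce
$$
\mathcal E(J)\leq C\,\mathcal E(J^1\setminus J)+C\,\mathcal C^*.
$$
Hence $\mathcal E(J)\leq\vartheta'\mathcal E(J^1)+\mathcal C^*$ for a constant $\vartheta'<1$. Let $M=[T/2-1,T/2+1]$. Iterating $\lfloor T/2-2\rfloor$ times from $J=M$ and using (3.9) gives
$$
\mathcal E(M)\leq C(\delta^2e^{-cT}+\mathcal C^*).\tag{3.10}
$$

**Step 4: exchanging two futures.** Let $\tilde q=q^*+\tilde u$ be optimal for $(\tilde x,\tilde g)$, with associated energy $\tilde{\mathcal E}$. Concatenate $u$ before $M$, $u^\downarrow$ on the first half of $M$, $\tilde u^\uparrow$ on the second half, and $\tilde u$ after $M$. After adding $q^*$, this is an admissible process from $x$ to $\tilde X_T$. Exchanging the roles of $u$ and $\tilde u$ gives one from $\tilde x$ to $X_T$.

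Outside $M$, the total cost of the new pair equals that of $(q,\tilde q)$. On $M$ it is bounded by (3.7) and (S). Lemma 3.1 therefore yields
$$
\log\frac{P_Tg(x)\,P_T\tilde g(\tilde x)}{P_T\tilde g(x)\,P_Tg(\tilde x)}\leq\frac C{\varepsilon^2}\big(\mathcal E(M)+\tilde{\mathcal E}(M)+\mathcal C^*\big).
$$
We conclude by (3.9) or (3.10). ∎

*Proof of Theorem 2.7.* Since $\mu(P_T1)=e^{-\lambda_0T}$, some $x^*\in D$ satisfies $P_T1(x^*)\geq e^{-\lambda_0T}$. Let $q^*$ be optimal for $(x^*,1)$. Then $\mathbb E\int_0^T|b^*|^2\leq2\lambda_0T$.

To check (S), let $\chi$ increase from $0$ to $1$ on $I$, with zero derivative at both ends and $|\chi^{(k)}|\leq Ch^{-k}$. Take $u^\uparrow=\chi u$ and $u^\downarrow=(1-\chi)u$. Convexity keeps the positions in $\mathcal O$. The energy bound follows from the interpolation inequality
$$
h^{-2}\int_I|u'|^2\leq C\int_I\big(|u''|^2+h^{-4}|u|^2\big).\tag{3.11}
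$$
This holds coordinate by coordinate, so $C_1$ is universal.

To check (D), set $k=\kappa/L$ and $\rho=\varepsilon(b-b^*)$. Equation (3.6) reads $mu''+u'+A_tu=\rho$, where $A_t$ is symmetric and $k\leq A_t\leq1$. Let $W=\frac12|u|^2+m\,u\cdot u'+m^2|u'|^2$. Since $|A_tu|^2\leq u\cdot A_tu$ and $m\leq1/2$,
$$
W'=-m|u'|^2-u\cdot A_tu-2m\,u'\cdot A_tu+(u+2mu')\cdot\rho\leq-\tfrac k2|u|^2+(|u|+|u'|)|\rho|.
$$
We also have $(\frac m2|u'|^2)'\leq-\frac12|u'|^2+|u|^2+|\rho|^2$. Thus $W+\frac{km}8|u'|^2$ lies between $0$ and $Cy$, and its derivative is at most $-cy+C|\rho|^2$, with constants depending only on $k$. This proves (D).

The theorem follows from Proposition 3.2 on returning to the original time. ∎

### 3.4. Proof of Theorem 2.5

Here $\varepsilon^2=2/\beta$. We place the origin in $\mathcal O$, and at the local minimum when Hypothesis 2.4 holds. Let $\mathrm B(r)$ be the open ball of radius $r$ centred at $0$. The proofs of the next two lemmas are postponed to Section 3.5. Their constants are uniform in $m\leq m_0$.

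**Lemma 3.3** (Splicing in a general domain). For every sufficiently small $\eta>0$, property (S) holds for every reference process that stays in $\mathrm B(\eta)$. The constant $C_1$ depends only on $\mathcal O$, $\eta$ and $m_0$.

**Lemma 3.4** (Trapping). Assume Hypothesis 2.4. For every sufficiently small $r>0$, there exist $c,C,N>0$ such that, for large $\beta$,
$$
\mathbb P_{(0,0)}\Big(\sup_{[0,t]}|q|\geq r\Big)\leq C(1+t)e^{-c\beta}\qquad\text{for all }t\geq0,\tag{3.12}
$$
$$
\sup_{x\in D}\mathbb P_x\Big(\tau>T,\ \sup_{[T/2,T]}|q|\geq r\Big)\leq e^{-c\beta}\qquad\text{for }T=N\beta.\tag{3.13}
$$

We also need the usual modified energy. Assume Hypothesis 2.4, and let $\mathcal Z$ be the finite set of critical points in $\overline{\mathcal O}$. Let $\mathcal O^+$ be a compact neighbourhood of $\overline{\mathcal O}$ containing no other critical point. Then $|\nabla V|\geq c\operatorname{dist}(\cdot,\mathcal Z)$ on $\mathcal O^+$.

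Suppose that $u$ takes values in $\mathcal O^+$ and solves $mu''+u'+\nabla V(u)=\rho$. For $a>0$, set
$$
H=\tfrac m2|u'|^2+V(u)+am\,u'\cdot\nabla V(u).
$$
Its derivative is
$$
H'=-|u'|^2+u'\cdot\rho+a\big(\rho-u'-\nabla V(u)\big)\cdot\nabla V(u)+am\,u'\cdot\nabla^2V(u)u'.
$$
Fix $a$ small. Then, for all $z\in\mathcal Z$,
$$
H'\leq-c\big(|u'|^2+\operatorname{dist}(u,\mathcal Z)^2\big)+C|\rho|^2,\qquad|H-V(z)|\leq C_0\big(|u-z|^2+|u'|^2\big).\tag{3.14}
$$
Moreover, $H\geq V(u)-\frac12ma^2|\nabla V(u)|^2\geq V(0)$ when $u$ is in a fixed neighbourhood of $0$.

*Proof of item 1.* Take $T=4$ and $\eta$ as in Lemma 3.3. With zero force and initial state $(0,0)$, the uncontrolled process solves $mq'+q=\varepsilon B$. Hence $\sup_{[0,4]}|q|\leq\varepsilon\sup_{[0,4]}|B|$, and for $\beta\geq1$ it stays in $\mathrm B(\eta)$ with probability at least $c$.

Let $q^*$ be optimal for $((0,0),1)$ in the domain $\mathrm B(\eta)$ with zero force. Its control $b^0$ satisfies $\mathbb E\int|b^0|^2\leq C$. For the force $F$, the same process is admissible with control $b^*=b^0-F(q^*)/\varepsilon$, and $\mathbb E\int|b^*|^2\leq C\beta$. Proposition 3.2 gives $\Delta(4)\leq C\beta$.

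*Proof of item 3.* Let $4\leq T\leq\beta$, and let $q^*$ be optimal for $((0,0),1)$ in the domain $\mathrm B(\eta)$ with force $-\nabla V$. By (3.12), for large $\beta$,
$$
\mathbb E\int_0^T|b^*|^2\leq C\beta e^{-c\beta}.
$$
Equation (3.6) takes the form $mu''+u'+\nabla V(u)=\rho$, with
$$
\rho=\varepsilon(b-b^*)+\int_0^1\big(\nabla^2V(su)-\nabla^2V(q^*+su)\big)u\,\mathrm ds.
$$
Thus $|\rho|\leq\varepsilon|b-b^*|+C\eta|u|$. Fix $\eta$ small. Then $u$ stays in $\mathcal O^+$, and integrating (3.14) with $\mathcal Z=\{0\}$ gives (D). By Lemma 3.3 and Proposition 3.2,
$$
\Delta(T)\leq C\beta e^{-cT}\qquad\text{for }4\leq T\leq\beta.
$$
In particular, $\Delta(\beta/2)\leq e^{-c\beta/4}$ for large $\beta$. Repeated use of Proposition 2.3(1) with $s=\beta/2$ extends the bound to all $T\geq4$, with $c/2$ in place of $c$.

*Proof of item 2.* Choose $r$ as in Lemma 3.4, so small that the closure of $\mathrm B(r)$ lies in $\mathcal O$ and contains no critical point other than $0$. A superscript $\circ$ refers to the process absorbed on leaving $\mathrm B(r)$. Item 3 applies to this process.

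Start it from $(0,0)$. By (2.1), its law at time $\beta$, conditioned on survival, is at least $\mu^\circ/2$ for large $\beta$. Then (3.12) with $t=\beta+1$ gives $1-e^{-\lambda_0^\circ}\leq C\beta e^{-c\beta}$. Also $e^{-\lambda_0^\circ t}\leq\mu^\circ(P_t1)=O(e^{-\lambda_0t})$ as $t\to\infty$, by (2.2). Hence
$$
\lambda_0\leq\lambda_0^\circ\leq e^{-c\beta}.
$$

Let $T=N\beta$, and extend $P_t^\circ$ by zero to initial positions outside $\mathrm B(r)$. By (3.13), the operator $P_T-P_{T/2}P_{T/2}^\circ$ has norm at most $e^{-c\beta}$ on bounded functions. Applying item 3 and (2.1) to $P^\circ_{T/2}$, we obtain
$$
\|P_T-\psi\otimes\mu^\circ\|\leq\epsilon:=e^{-c\beta},\qquad\text{where }\psi=P_{T/2}P^\circ_{T/2}1\in[0,1].
$$
For large $\beta$ we have $e^{-\lambda_0T}\geq1/2$. The identity $\mu P_T=e^{-\lambda_0T}\mu$ then gives $\mu(\psi)\geq1/4$. If $f$ is bounded and $\mu(f)=0$, the same identity gives $|\mu^\circ(f)|\leq4\epsilon\|f\|_\infty$, and so $\|P_Tf\|_\infty\leq5\epsilon\|f\|_\infty$. Since $\mu(P_Tf)=0$, we may iterate. With $\hat P_t=e^{\lambda_0t}P_t$,
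$$
\|\hat P_tf\|_\infty\leq2(10\epsilon)^{\lfloor t/T\rfloor}\|f\|_\infty\leq e^{C\beta-ct}\|f\|_\infty.
$$

Now let $g>0$ be bounded with $\mu(g)=1$. By item 1 and (2.2),
$$
\hat P_4g\leq e^{C\beta}\phi,\qquad\hat P_41\leq e^{C\beta}\phi,\qquad\phi\leq e^{C\beta}\hat P_41\leq2e^{C\beta}.
$$
Taking $f=\hat P_4g-\phi$, we find
$$
|\hat P_{t+8}g-\phi|=|\hat P_4\hat P_tf|\leq\|\hat P_tf\|_\infty\,\hat P_41\leq e^{C\beta-ct}\phi.
$$
This bound is uniform in $g$. After changing the constants, it gives $\Delta(t)\leq e^{-ct}$ for $t\geq C\beta$. The remaining assertions follow from Proposition 2.3 on returning to the original time. ∎

### 3.5. Proofs of the technical results

#### 3.5.1. Proof of Lemma 3.3

To splice $u$ to $0$, we push it away from the boundary, bring it to rest, and then move it to the origin.

**Step 1: geometry.** Let $\mathrm d_\partial$ be the signed distance to $\partial\mathcal O$, positive in $\mathcal O$. For small $r_0>0$ there is a field $Z_0\in\mathcal C^\infty_c(\mathbb R^d,\mathbb R^d)$, vanishing near $0$, such that $|Z_0|\leq2$ and
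$$
Z_0(y)\cdot\nabla\mathrm d_\partial(q)\geq\tfrac12\qquad\text{whenever }|\mathrm d_\partial(q)|\leq r_0\text{ and }|y-q|\leq r_0.
$$
Let $Z=r_0Z_0/8$ and $\eta\leq r_0/48$. Take $q\in\mathcal O$ and $|y-q|\leq\eta$. Distinguishing whether $\mathrm d_\partial(q)\geq r_0/2$ or not, we obtain
$$
q+sZ(y)\in\mathcal O\ \text{ for }s\in[0,1],\qquad\mathrm d_\partial(y+Z(y))\geq\frac{r_0}{16}-\eta\geq2\eta.\tag{3.15}
$$

For small $\eta$, the open set $U=\{\mathrm d_\partial>\eta\}$ is connected and $\mathrm d_\partial(0)\geq2\eta$. For each $y$ with $\mathrm d_\partial(y)\geq2\eta$, we choose a path $\Gamma_y:[0,1]\to U$ from $y$ to $0$. We require zero velocity at both ends, $\|\Gamma_y\|_{\mathcal C^2}\leq C|y|$, and measurable dependence on $y$. If $|y|\leq\eta/2$, a reparametrised segment will do. Otherwise, follow a segment to a point of a finite $\eta/2$-net of $\{\mathrm d_\partial\geq2\eta\}$, and then a fixed path from that point.

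**Step 2: construction.** Let $v=u+Z(u)$. Since $|u-q|=|q^*|<\eta$, (3.15) shows that $\mathrm d_\partial(v)\geq2\eta$. Note also that $q^*_t+U\subset\mathcal O$ for every $t$.

Parametrise $I$ affinely by $[0,3]$. Let $\chi$ increase smoothly from $0$ to $1$ on $[0,1]$, with zero derivative at both ends. For $t\in[0,1]$, set
$$
\begin{aligned}
u^\downarrow(t)&=u(t)+\chi(t)Z(u(t)),& u^\uparrow(t)&=\Gamma_{v(0)}(1-t),\\
u^\downarrow(1+t)&=v(1+t-t^2/2),& u^\uparrow(1+t)&=v\big(1+t-(1-t)^2(1+3t)\big),\\
u^\downarrow(2+t)&=\Gamma_{v(3/2)}(t),& u^\uparrow(2+t)&=u(2+t)+(1-\chi(t))Z(u(2+t)).
\end{aligned}
$$
The pieces match to first order and have the required end values. Both time changes are nondecreasing and never exceed the current time, so the processes are adapted. By (3.15) and the inclusion $q^*_t+U\subset\mathcal O$, the positions $q^*+u^\downarrow$ and $q^*+u^\uparrow$ stay in $\mathcal O$.

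**Step 3: energy.** We return to the actual time variable on $I$. We have $|v|\leq C|u|$, $|v'|\leq C|u'|$ and $|v''|\leq C(|u''|+|u'|^2)$. The Gagliardo–Nirenberg inequality
$$
\int_I|u'|^4\leq C\sup_I|u|^2\int_I\big(|u''|^2+h^{-4}|u|^2\big)
$$
and the bound $|u|\leq\delta$ show that $\|v\|_I\leq C\|u\|_I$. By the one-dimensional Sobolev inequalities and scaling,
$$
m^2h^{-1}\sup_I|v'|^2+(m^2h^{-3}+h^{-1})\sup_I|v|^2\leq C\|v\|_I^2.\tag{3.16}
$$
It remains to treat three kinds of pieces.

- The pieces containing $\chi$ are convex combinations of $u$ and $v$. They are controlled by (3.11).
- A piece built from $\Gamma_y$ has energy at most $C(m^2h^{-3}+h^{-1})|y|^2$. It is controlled by (3.16).
- For a piece $v\circ\theta$, we have $0\leq\theta'\leq C$ and $|\theta''|\leq C/h$. The terms $m\,v''(\theta)\theta'^2$ and $v'(\theta)\theta'$ are controlled by a change of variables. The terms $m\,v'(\theta)\theta''$ and $v(\theta)$ are controlled by (3.16).

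This proves (S). ∎

#### 3.5.2. Proof of Lemma 3.4

**Step 1: removing the noise.** Define $Y$ and $\xi$ by
$$
\mathrm dY=-Y\,\mathrm dt+\mathrm dB,\qquad m\xi'+\xi=\varepsilon Y,\qquad Y_0=\xi_0=0.
$$
Then $\xi$ is the convolution of $\varepsilon Y$ with a probability density on $(0,\infty)$. Before time $\tau$, the process $u=q-\xi$ solves
$$
mu''+u'+\nabla V(u)=\rho,\qquad\rho=\varepsilon Y+\nabla V(u)-\nabla V(u+\xi).
$$
We choose $r$ small, then $s$ small compared with $r$, and then $\eta$ small compared with $s$. For any horizon $T$, the Gaussian tail of the Ornstein–Uhlenbeck process shows that the event
$$
\mathcal G=\{\varepsilon|Y|\leq\eta\text{ on }[0,T]\}
$$
has probability at least $1-C(1+T)e^{-c\beta}$. We work on $\mathcal G$ and before time $\tau\wedge T$. There $|\xi|\leq\eta$, $m|\xi'|\leq2\eta$, $u\in\mathcal O^+$ and $|\rho|\leq\varepsilon|Y|+C|\xi|\leq C\eta$.

**Step 2: excursions between critical points.** For $z\in\mathcal Z$, let
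$$
\mathcal S_z=\{(u,u'):|u-z|^2+|u'|^2\leq s^2\}.
$$
During an excursion outside $\bigcup_z\mathcal S_z$, (3.14) gives
$$
H'\leq-c\big(|u'|^2+\operatorname{dist}(u,\mathcal Z)^2\big)\leq-cs^2.\tag{3.17}
$$
Call an excursion from $\mathcal S_z$ *wide* if it reaches $|u-z|=r/2$. By that time, $H$ has decreased by at least $c\int|u'||u-z|\geq cr^2$. By the choice of $s$, we then have $H<V(z)-C_0s^2$.

This is impossible for $z=0$, since $H\geq V(0)$ when $|u|\leq r/2$. So after a visit to $\mathcal S_0$, the position stays in $\mathrm B(r)$. This proves (3.12). For $z\neq0$, (3.14) shows that a wide excursion can only end in a set $\mathcal S_{z'}$ with $V(z')<V(z)$. Hence there are at most $n=|\mathcal Z|$ wide excursions.

Now suppose that $\tau>T$, with $T$ large. Since $mu''+u'$ is bounded, $u'_t=e^{-t/m}u'_0+O(1)$. Integrating over $[0,1]$ gives $m(1-e^{-1/m})|u_0'|\leq C$. As $m(e^{1/m}-1)\geq1$, it follows that $|u'|$ and $|H|$ are bounded on $[1,T]$, uniformly in $x$, $m$ and $r$. By (3.17), after time $1$ each excursion lasts at most $C/s^2$.

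Remove from $[1,T/2]$ the wide excursions and the time before the first visit to $\bigcup_z\mathcal S_z$. At most $n$ intervals remain. Each of them starts in some $\mathcal S_z$, and $|u-z|<r/2$ throughout it. For large $T$, one of the following therefore holds:

- $\mathcal S_0$ is visited by time $T/2$, and so $|q|<r$ on $[T/2,T]$;
- there are $z\in\mathcal Z\setminus\{0\}$ and an integer $j$ such that $|u-z|<r/2$ on $I=[j,j+T/(4n)]\subset[1,T]$.

**Step 3: long stays near a saddle point are unlikely.** Fix $z$ and $I$ as in the second alternative. In this step, the constants in the pathwise bounds do not depend on $r$.

Itô's formula gives $2\int_0^T|Y|^2\leq dT+2\int_0^TY\cdot\mathrm dB$. By the exponential martingale inequality, $\int_0^T|Y|^2\leq(d+1)T$ outside an event of probability at most $e^{-T/2}$. Since $\int_0^T|\xi|^2\leq\varepsilon^2\int_0^T|Y|^2$, integrating (3.14) over $I$ then gives
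$$
\int_I|q-z|^2\leq C(1+\varepsilon^2T).\tag{3.18}
$$

Let $\mathbf e$ be a unit eigenvector of $\nabla^2V(z)$ with eigenvalue $k<0$. Let $\nu$ be the positive root of $m\nu^2+\nu+k=0$. It is bounded above and away from $0$, uniformly in $m\leq m_0$. The unstable coordinate
$$
\ell=\mathbf e\cdot\big((1+m\nu)(q-z)+mq'\big)
$$
satisfies
$$
\mathrm d\ell=(\nu\ell+R)\,\mathrm dt+\varepsilon\,\mathbf e\cdot\mathrm dB,\qquad|R|\leq C|q-z|^2.
$$
On the event under consideration, $|\ell|\leq C$ on $I$. Itô's formula for $\ell^2$ and Young's inequality give
$$
C\geq\varepsilon^2|I|-\frac1\nu\int_IR^2+\Big(\nu\int_I\ell^2+2\varepsilon\int_I\ell\,\mathbf e\cdot\mathrm dB\Big).
$$
Apply the exponential martingale inequality to the stochastic integral stopped at $\tau$. It shows that the bracket is at least $-\varepsilon^2|I|/2$ outside an event of probability at most $e^{-\nu|I|/4}$. Since $|q-z|<r$ on $I$, (3.18) gives $\int_IR^2\leq Cr^2(1+\varepsilon^2T)$. Outside the exceptional events, the second alternative thus implies
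$$
\frac{\varepsilon^2T}{8n}\leq C+Cr^2(1+\varepsilon^2T).
$$
For $T=N\beta$ we have $\varepsilon^2T=2N$, and this inequality fails when $r$ is small and $N$ is large. A union bound over $z$ and $j$ proves (3.13). ∎

## References

[1] B. Andrews and J. Clutterbuck, Proof of the fundamental gap conjecture, *J. Amer. Math. Soc.* 24 (2011).

[2] M. Benaïm, N. Champagnat, W. Oçafrain and D. Villemonais, Degenerate processes killed at the boundary of a domain, arXiv:2103.08534.

[3] G. Birkhoff, Extensions of Jentzsch's theorem, *Trans. Amer. Math. Soc.* 85 (1957).

[4] C. Borell, Diffusion equations and geometric inequalities, *Potential Anal.* 12 (2000).

[5] Y. Cao, J. Lu and L. Wang, On explicit $L^2$-convergence rate estimate for underdamped Langevin dynamics, *Arch. Ration. Mech. Anal.* 247 (2023).

[6] A. Chiarini, G. Conforti, G. Greco and Z. Ren, Entropic turnpike estimates for the kinetic Schrödinger problem, *Electron. J. Probab.* 27 (2022).

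[7] D. Cordero-Erausquin and B. Maurey, Some extensions of the Prékopa–Leindler inequality using Borell's stochastic approach, *Studia Math.* 238 (2017).

[8] E. B. Davies and B. Simon, Ultracontractivity and the heat kernel for Schrödinger operators and Dirichlet Laplacians, *J. Funct. Anal.* 59 (1984).

[9] H. Du, Q. Feng and L. Zhu, Sharp hypocoercive convergence estimates for underdamped Langevin dynamics with specular reflection, arXiv:2608.17022.

[10] M. Giaquinta and E. Giusti, On the regularity of the minima of variational integrals, *Acta Math.* 148 (1982).

[11] A. Guillin, B. Nectoux and L. Wu, Quasi-stationary distribution for strongly Feller Markov processes by Lyapunov functions and applications to hypoelliptic Hamiltonian systems, *J. Eur. Math. Soc.* 26 (2024).

[12] B. Helffer and F. Nier, Quantitative analysis of metastability in reversible diffusion processes via a Witten complex approach: the case with boundary, *Mém. Soc. Math. Fr.* 105 (2006).

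[13] F. Hérau, M. Hitrik and J. Sjöstrand, Tunnel effect for Kramers–Fokker–Planck type operators, *Ann. Henri Poincaré* 9 (2008).

[14] C. Le Bris, T. Lelièvre, M. Luskin and D. Perez, A mathematical formalization of the parallel replica dynamics, *Monte Carlo Methods Appl.* 18 (2012).

[15] S. Lee, M. Ramil and I. Seo, Eyring–Kramers law for the underdamped Langevin process, arXiv:2503.12610.

[16] J. Lehec, Representation formula for the entropy and functional inequalities, *Ann. Inst. Henri Poincaré Probab. Stat.* 49 (2013).

[17] T. Lelièvre, M. Ramil and J. Reygner, A probabilistic study of the kinetic Fokker–Planck equation in cylindrical domains, *J. Evol. Equ.* 22 (2022).

[18] T. Lelièvre, M. Ramil and J. Reygner, Quasi-stationary distribution for the Langevin process in cylindrical domains, part I: existence, uniqueness and long-time convergence, *Stochastic Process. Appl.* 144 (2022).

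[19] M. Ramil, Quasi-stationary distribution for the Langevin process in cylindrical domains, part II: overdamped limit, arXiv:2103.00338.

[20] I. M. Singer, B. Wong, S.-T. Yau and S. S.-T. Yau, An estimate of the gap of the first two eigenvalues in the Schrödinger operator, *Ann. Scuola Norm. Sup. Pisa Cl. Sci.* 12 (1985).

[21] O. Tough, $L^\infty$-convergence to a quasi-stationary distribution, arXiv:2210.13581.
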